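\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}

\begin{document}

\title{\bf Generic blow-up for the fast diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how typical solutions to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p
$$
blow up in $\real^N$, $N\geq3$, for all $0<m<1$, $p>1$ and $0\leq\sigma<(N-2)(p-1)/m$, with no assumption of symmetry or monotonicity. For an open and dense subset of the data leading to blow-up, the solution blows up at a single point $x_0$, with the \emph{explicit pattern}
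$$
u(x,t)\sim\big[(p-1)|x_0|^{\sigma}\big(T-t+Q(x-x_0)\big)\big]^{-1/(p-1)},
$$
where $Q$ is a positive definite quadratic form. On every ray of initial data, blow-up is governed by the reaction alone outside a set of Hausdorff dimension less than one. If $m<(N-2)/N$ and $\sigma=2(p-1)/(1-m)$, every ray contains \emph{exactly one threshold} between finite time extinction and finite time blow-up. The anomalous eternal solutions of Iagar and S\'anchez are such thresholds.
\end{abstract}

\section{Introduction}

This paper describes the dynamics of typical non-negative solutions to
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,\ t>0,
\end{equation}
in the range
\begin{equation}\label{range}
N\geq3,\qquad 0<m<1,\qquad p>1,\qquad 0\leq\sigma<\frac{(N-2)(p-1)}{m}.
\end{equation}
This range contains the homogeneous reaction $\sigma=0$ for all such $m$ and $p$. It also contains the critical case
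\begin{equation}\label{crit}
0<m<m_c:=\frac{N-2}{N},\qquad \sigma=\frac{2(p-1)}{1-m},
\end{equation}
in which the diffusion may extinguish a solution and the reaction may make it blow up. For \eqref{crit}, Iagar and S\'anchez \cite{IS21} found positive \emph{anomalous eternal solutions}
\begin{equation}\label{eternal}
e^{\alpha_*t}f_*(|x|e^{-\beta_*t}),\qquad f_*(\xi)\sim C\xi^{-(N-2)/m}\ \ {\rm as}\ \xi\to\infty,
\end{equation}
and asked whether they separate these two behaviors. Their question is part of a larger one: what does a general, non-radial solution do, and what does its blow-up look like?

For $m=1$ and $\sigma=0$ much is known \cite{QS}. Below the Sobolev exponent, Giga and Kohn \cite{GK85,GK89} proved that blow-up is locally described by $u'=u^p$, and Merle and Zaag \cite{MZ98} made this description uniform by means of a Liouville theorem. The pattern in the variable $|x-x_0|^2/((T-t)|\log(T-t)|)$ is generic in dimension one \cite{HV92}, and it is stable \cite{FMZ00}. For supercritical $p$, Matano and Merle \cite{MM11} proved that blow-up is generically of type I along rays of radial data. A central tool in this theory is the Gaussian weighted energy.

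No such Lyapunov functional is known for non-radial solutions when $m\neq1$, and the quasilinear theory relies largely on radial symmetry and on comparison with self-similar solutions, see \cite{S4,GV97,FIS26}. For fast diffusion, criteria for blow-up are given in \cite{Qi98,Ma08}, and radial self-similar solutions are studied in \cite{IS21,IMS23,IS23,IS25}. Those that blow up are excluded in \cite{IS23} for $m\geq m_c$, $\sigma=0$ and Sobolev subcritical $p$, while for some exponents with $m<m_c$ they exist and blow up only at the origin \cite{IS25}. We know of no earlier result identifying the blow-up rate or pattern of general non-radial solutions with $m<1$, even for $\sigma=0$.

\medskip

\noindent\textbf{Main results.} Let $\jx=(1+|x|^2)^{1/2}$ and
$$
\ell=\max\left\{\frac{2}{1-m},\frac{N-2}{m}\right\}.
$$
Let $\mathcal X$ be the set of continuous functions $u_0\geq0$, $u_0\not\equiv0$, such that $\jx^{\ell}u_0$ has a finite limit at infinity, with the topology of the norm $\sup\jx^{\ell}|u_0|$. It contains the compactly supported data and, in the case \eqref{crit}, the profile $f_*$. We denote by $T\leq\infty$ the maximal existence time and say that $u$ \emph{blows up} if $T<\infty$. We put $\Omega=\real^N$ if $\sigma=0$ and $\Omega=\real^N\setminus\{0\}$ if $\sigma>0$.

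\begin{theorem}[Generic blow-up pattern]\label{th.1}
Assume \eqref{range}. The set of data in $\mathcal X$ whose solutions blow up has a dense subset $\mathcal G$, open in $\mathcal X$, with the following property. For $u_0\in\mathcal G$ there are $x_0\in\Omega$ and a positive definite quadratic form $Q$ such that $u$ stays bounded outside every neighborhood of $x_0$ and
\begin{equation}\label{pattern}
u(x,t)=(1+o(1))\big[(p-1)|x_0|^{\sigma}\big(T-t+Q(x-x_0)\big)\big]^{-1/(p-1)}
\end{equation}
as $(x,t)\to(x_0,T)$.
\end{theorem}

The proof uses the unknown
$$
z=\frac{1}{(p-1)|x|^{\sigma}u^{p-1}},
$$
which is the time that the reaction alone would need to produce blow-up. We say that blow-up is of \emph{ODE type} if $z$ is bounded below by a positive constant outside a compact subset of $\Omega$, uniformly for $t<T$, and $z(\cdot,t)$ converges in $C^2_{\rm loc}(\Omega)$ as $t\to T$. The limit is denoted by $Z$, and $\Sigma=\{Z=0\}$ is the blow-up set. In this case Lemma \ref{lem.higher} gives, near $\Sigma$,
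\begin{equation}\label{odetype}
|\Delta u^m|\leq Cu^{p-(1-m)},\qquad z=Z(x)+(T-t)\big(1+O\big((Z(x)+T-t)^{(1-m)/(p-1)}\big)\big).
\end{equation}

\begin{theorem}[Blow-up along rays]\label{th.2}
Assume \eqref{range} and let $\gamma=m(1-m)/(p(p-1))$. The data with blow-up of ODE type form an open subset of $\mathcal X$. For every $u_0\in\mathcal X$, the set of $\lambda>0$ for which the solution with datum $\lambda u_0$ has a blow-up that is not of ODE type has Hausdorff dimension at most $1/(1+\gamma)$.
\end{theorem}

\begin{theorem}[Sharp threshold]\label{th.3}
Assume \eqref{crit}, with $N\geq3$ and $p>1$. For every $u_0\in\mathcal X$ there is $\lambda_*\in(0,\infty)$ such that the solution with datum $\lambda u_0$ vanishes in finite time if $\lambda<\lambda_*$ and blows up if $\lambda>\lambda_*$. For an open and dense set of data in $\mathcal X$, the solution either vanishes in finite time or blows up as in Theorem \ref{th.1}.
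\end{theorem}

\noindent\textbf{Consequences.} We point out three of them.

$\bullet$ \emph{The eternal solutions are separatrices.} The solution \eqref{eternal} is global and positive, so $\lambda_*=1$ for $u_0=f_*$. By comparison, every datum below $\lambda f_*$ with $\lambda<1$ leads to extinction, and every datum above $\lambda f_*$ with $\lambda>1$ leads to blow-up. This answers the question of \cite{IS21}, with ``below'' and ``above'' understood in this uniform sense.

$\bullet$ \emph{The generic pattern does not see the usual critical exponents.} It is the same on both sides of $m_c$ and of the Sobolev exponent. Neither infinity nor, for $\sigma>0$, the origin is a generic blow-up point.

$\bullet$ \emph{The pattern differs from the semilinear one.} There is no logarithmic correction, and $Q$ is not universal. For $\sigma=0$, for instance, the scaling of Eq. \eqref{eq1} multiplies $Q$ by an arbitrary positive constant.

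\medskip

\noindent\textbf{Method.} Our substitute for the weighted energy is the following observation. Let $H$ be the derivative of the solution with respect to $\lambda$ along a ray. Then, for $n\geq p/(1-m)$,
$$
\Theta=(-\Delta u^m)_+^{\,n}\,H^{1-n}\qquad{\rm satisfies}\qquad \Theta_t\leq\Delta(mu^{m-1}\Theta).
$$
The reaction has disappeared from this inequality, which is possible only because $m<1$. Integration in time gives a pointwise estimate that yields both the exact blow-up rate and the sharp threshold.

Several ideas have precedents. Comparing $u_t$ with the reaction goes back to \cite{FM85}, convex functions of a ratio of solutions are the relative entropies of \cite{MMP05}, and the use of a monotone function of the parameter is in the spirit of \cite{St88}. The passage from a Liouville theorem to uniform estimates follows the scheme of \cite{MZ98}. For sharp thresholds in semilinear problems we refer to \cite{Po11}.

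\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.prelim} collects basic facts. Section \ref{sec.key} contains the estimate for $\Theta$, the rate and the threshold. Theorem \ref{th.2} is proved in Section \ref{sec.ode} and Theorem \ref{th.1} in Section \ref{sec.generic}.

\section{The Cauchy problem and its linearization}\label{sec.prelim}

We assume \eqref{range} throughout and write
$$
V=|x|^{\sigma},\qquad v=u^m,\qquad a=mu^{m-1},\qquad f=Vu^p,
$$
$$
\alpha=\frac1{p-1},\qquad k=\sigma\alpha,\qquad \delta=(1-m)\alpha,\qquad\beta=\frac{1+\delta}2,\qquad\nu=\min\left\{\delta,\frac14\right\}.
$$
Then $mk<N-2$, $k<\ell$ and $\ell\geq N$. We fix $\kappa$ with $\max\{mk,(N-2)/2\}<\kappa<N-2$ and set
$$
\Phi=\jx^{-\kappa},\qquad \|Y\|_{\Phi}=\int_{\real^N}|Y|\Phi\,dx.
$$
The corresponding space is $L^1_\Phi$. Note that $-\Delta\Phi\geq c\jx^{-2}\Phi$.

A \emph{solution} is a continuous non-negative weak solution such that $\jx^{\ell}u$ is bounded on compact time intervals. We use the basic theory of such solutions, including Kato's inequality \cite{HP85,Va07}, and the following two facts.

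\smallskip

(F1) Uniformly bounded non-negative weak solutions to $u_t=\Delta u^m+F$, with uniformly bounded $F$, are equicontinuous away from the parabolic boundary. This holds up to the initial time if the data are equicontinuous \cite{DB83}. Where solutions to \eqref{eq1} are also bounded below by a positive constant, Schauder estimates apply \cite{LSU}. Thus positive solutions are classical, and smooth in $\Omega$.

(F2) A non-trivial non-negative solution to $u_t=\Delta u^m$ in $\real^N$ is positive everywhere for small $t>0$ \cite{BV10}. By comparison, a solution to \eqref{eq1} is, at each $t>0$, either positive or identically zero.

\begin{lemma}[Weighted $L^1$ estimate]\label{lem.L1}
Let $Y,y\geq0$ and $A\geq0$ satisfy $Y_t\leq\Delta y+AY$ in distributions, with $Y\in C([t_0,t_1];L^1_{\rm loc})$ and $\iint y\jx^{-2}\Phi<\infty$. Then
$$
\|Y(t_1)\|_\Phi+c\int_{t_0}^{t_1}\!\!\int y\jx^{-2}\Phi\leq e^{A(t_1-t_0)}\|Y(t_0)\|_\Phi.
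$$
\end{lemma}
\begin{proof}
Test with $e^{-At}\Phi(x)\chi(x/R)$, where $\chi$ is a cut-off function. The terms with derivatives of $\chi$ are bounded by $C\iint_{|x|>R}y\jx^{-2}\Phi$, which tends to zero.
\end{proof}

With Kato's inequality this gives the comparison principle. For two solutions with $Vu^{p-1}$ and $V\tilde u^{p-1}$ bounded on $[0,t_1]$, it also gives
\begin{equation}\label{contr}
\sup_{t\leq t_1}\|\tilde u(t)-u(t)\|_\Phi+\int_0^{t_1}\!\!\int|\tilde v-v|\jx^{-2}\Phi\leq C\|\tilde u_0-u_0\|_\Phi.
\end{equation}
Since $\Delta\jx^{-m\ell}\leq C\jx^{-\ell}$ and $k<\ell$, there are supersolutions of the form $b(t)\jx^{-\ell}$. They give local existence by monotone approximation, and they show that $u\leq Ce^{Ct}\jx^{-\ell}$ as long as $Vu^{p-1}$ is bounded. Hence $T<\infty$ forces $\inf_{t<T}\inf_xz=0$. Moreover, $z\to\infty$ as $x$ leaves the compact subsets of $\Omega$, locally uniformly in $t<T$.

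The same bound, \eqref{contr} and (F1) give continuous dependence. If $t_1<T$ and $\tilde u_0\to u_0$ in $\mathcal X$, then $\tilde u$ exists on $[0,t_1]$ and $V\tilde u^{p-1}\to Vu^{p-1}$ uniformly there.

We call $u_0$ \emph{regular} if it is smooth, positive, and a constant multiple of $\jx^{-\ell}$ outside a compact set. Regular data are dense in $\mathcal X$ and satisfy $\Delta u_0^m\leq Cu_0$. The next lemma adapts the scaling argument of \cite{BC81}.

\begin{lemma}[One-sided bound in time]\label{lem.AB}
Let $t_1<T$ and $u>0$ on $(0,t_1]$. Then $u_t\leq Cu/t$ on $(0,t_1]$. If $u_0$ is regular, then $u_t\leq Cu$.
\end{lemma}
\begin{proof}
Let $Vu^{p-1}\leq A$ slightly beyond $t_1$. Put $b=1-\ve e^{pAt}$ and $\theta'=b^{m-1}$. The function $\hat u=b(t)u(x,\theta(t))$ satisfies
\begin{equation}\label{scaling}
\hat u_t-\Delta\hat u^m-V\hat u^p=b'u+(b^m-b^p)Vu^p,
\end{equation}
and this is non-positive since $b^m-b^p\leq p(1-b)$. If $\theta(0)=0$ then $\hat u\leq u$, and differentiation at $\ve=0$ gives the first claim. For regular data we have $u\leq e^{Ct}u_0$, so we may take $\theta(0)=\ve/C$, which gives the second.
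\end{proof}

The linearization at a positive solution is
\begin{equation}\label{lin}
Y_t=\Delta(aY)+pVu^{p-1}Y.
\end{equation}
We always require that $\iint a|Y|\jx^{-2}\Phi<\infty$ on compact time intervals. By Lemma \ref{lem.L1}, Eq. \eqref{lin} is then well posed in $L^1_\Phi$. The solution with a non-negative datum in $C_c^\infty$ is the increasing limit of the solutions to the Dirichlet problems in the balls $B_R$.

Difference quotients of $v$ with respect to a parameter in the data solve linear parabolic equations whose coefficients converge locally, and they obey \eqref{contr}. By interior estimates they are locally bounded. Along subsequences, the quotients of $u$ therefore converge to solutions to \eqref{lin}, smoothly on compact subsets of $\Omega\times(0,T)$. For regular data and perturbations in $C_c^\infty$ this holds up to $t=0$, so the limit is unique.

\section{The main estimate. Blow-up rate and sharp threshold}\label{sec.key}

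Fix $u_0\in\mathcal X$. Let $u^\lambda$ be the solution with datum $\lambda u_0$. Its existence time $T(\lambda)$ is non-increasing in $\lambda$. Let $I=[\lambda_1,\lambda_2]\subset(0,\infty)$ be such that $u^{\lambda_1}$ does not vanish in finite time, and choose $t_0\in(0,T(\lambda_2))$ so small that
\begin{equation}\label{t0}
(1-m)t_0Vu^\lambda(\cdot,t_0)^{p-1}\leq1\qquad{\rm for\ all}\ \lambda\in I.
\end{equation}
For each $\lambda\in[\lambda_1,\lambda_2)$, let $H\geq0$ be a limit of right difference quotients of $u^\lambda$. It solves \eqref{lin}. The function $u^\lambda(x,t)$ is locally Lipschitz in $\lambda$, and $H=\partial_\lambda u^\lambda$ wherever this derivative exists. We omit the superscript when possible and set
$$
j=-\Delta v=f-u_t.
$$

\subsection{An estimate up to the maximal time}

\begin{proposition}\label{prop.key}
Let $n\geq p/(1-m)$. Then $H>0$ for $t\geq t_0$, and $\Theta=j_+^nH^{1-n}$ satisfies
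\begin{equation}\label{key}
\int_{t_0}^{T(\lambda)}(a\Theta)(x,t)\,dt\leq C\Phi(x),
\end{equation}
with $C$ independent of $x\in\real^N$ and $\lambda\in[\lambda_1,\lambda_2)$.
\end{proposition}
\begin{proof}
\emph{Step 1: an inequality for $j$.} The function $\phi=|x|^{-mk}$ is superharmonic. With $e=(p-1)/m$ we have $af=mv^{1+e}\phi^{-e}$, which is convex in $(v,\phi)$ and decreasing in $\phi$. Therefore, in $\Omega$,
$$
\Delta(af)\geq m(1+e)(v/\phi)^e\Delta v=-(p+m-1)Vu^{p-1}j.
$$
Since $j_t=-\Delta(au_t)=\Delta(aj)-\Delta(af)$, we obtain
\begin{equation}\label{jineq}
j_t\leq\Delta(aj)+(p+m-1)Vu^{p-1}j.
\end{equation}
This inequality and those below extend across the origin in distributions, because the functions involved are locally bounded and $N\geq3$.

\emph{Step 2: $j\leq C_0H$.} By \eqref{scaling}, $bu^\lambda(x,b^{m-1}t)$ is a subsolution for every constant $b>1$, so it lies below $u^{b\lambda}$. Letting $b\to1$ gives $\lambda H\geq u-(1-m)tu_t$. At $t=t_0$, \eqref{t0} then yields $\lambda H\geq(1-m)t_0j$. Thus $j\leq C_0H$ at that time, uniformly in $\lambda$.

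As $v(\cdot,t_0)$ is positive and vanishes at infinity, $j(\cdot,t_0)$ is positive somewhere. The strong maximum principle shows that $H>0$ for $t\geq t_0$.

Fix $t_1\in(t_0,T(\lambda))$. We have $aj_+\leq mVu^{p-1}v+(v_t)_-$, and $v_t\leq Cv$ by Lemma \ref{lem.AB}. Hence
\begin{equation}\label{decay}
\int_{t_0}^{t_1}aj_+\,dt\leq C(t_1)\sup_{t\leq t_1}v\leq C(t_1)\jx^{2-N}.
\end{equation}
By \eqref{jineq}, $(j-C_0H)_+$ is a subsolution to \eqref{lin}. It vanishes by \eqref{decay} and Lemma \ref{lem.L1}. In particular, $\Theta\leq C_0^{n-1}j_+$.

\emph{Step 3: cancellation of the reaction.} The function $G(j,H)=j_+^nH^{1-n}$ is convex, homogeneous of degree one and non-decreasing in $j$. Thus $a\Theta=G(aj,aH)$ and
$$
\Delta(a\Theta)\geq G_j\Delta(aj)+G_H\Delta(aH).
$$
From \eqref{lin} and \eqref{jineq} we infer
$$
\Theta_t-\Delta(a\Theta)\leq\big[n(p+m-1)+(1-n)p\big]Vu^{p-1}\Theta=\big[p-n(1-m)\big]Vu^{p-1}\Theta\leq0.
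$$
So $\Psi=\int_{t_0}^{t_1}a\Theta\,dt$ satisfies $-\Delta\Psi\leq\Theta(t_0)\leq Cj_+(t_0)$. At time $t_0$ we have $j_-\leq(u_t)_+\leq C\jx^{-N}\leq-C\Delta\Phi$, and therefore
$$
j_+(t_0)\leq-\Delta\big(v(t_0)+C\Phi\big).
$$
By \eqref{decay}, $\Psi$ vanishes at infinity. The maximum principle gives $\Psi\leq C(v(t_0)+\Phi)\leq C\Phi$, with $C$ independent of $t_1$ and $\lambda$.
\end{proof}

\subsection{The exact blow-up rate}

The next lemma says that a slightly larger solution blows up almost as soon as the reaction alone predicts.

\begin{lemma}\label{lem.time}
There are $c,C_1>0$ with the following property. If $\lambda\in I$, $t_0\leq t_1<T(\lambda)$, $h:=z^\lambda(x,t_1)\leq c$ and $\lambda+h^{1+\gamma}\in I$, then
$$
T(\lambda+h^{1+\gamma})\leq t_1+h+C_1h^{1+\gamma}.
$$
\end{lemma}
\begin{proof}
Take $n=p/(1-m)$, so that $n\gamma=m\alpha$. Put $d=h^{1+\gamma}$, $e=C_1d$ and $t_2=t_1+h+e$, where $c$ is so small that $e\leq h$. Suppose that $T(\lambda+d)>t_2$. With $x$ fixed, consider
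$$
\mathcal T(t,\lambda')=t+z^{\lambda'}(x,t)\qquad{\rm on}\ [t_1,t_2]\times[\lambda,\lambda+d].
$$
Then $\partial_t\mathcal T=j/f$ and, almost everywhere, $\partial_{\lambda'}\mathcal T=-H/f$. Let $E$ be the part of the rectangle where $t_1+h<\mathcal T<t_2$.

We have $\mathcal T\leq t_1+h$ for $t=t_1$ and $\mathcal T>t_2$ for $t=t_2$. Integrating first in $t$, and respectively first in $\lambda'$, we find
$$
\iint_E\frac{j_+}{f}\geq de,\qquad \iint_E\frac Hf\leq2he.
$$
On $E$ we have $z\leq2h$, so $af=m|x|^{-mk}(\alpha/z)^{1+m\alpha}\geq C^{-1}\Phi h^{-1-m\alpha}$. By \eqref{key},
$$
\iint_E\frac\Theta f\leq Cdh^{1+m\alpha}.
$$
Since $j_+=\Theta^{1/n}H^{1-1/n}$, H\"older's inequality gives $(de)^n\leq C(he)^{n-1}dh^{1+m\alpha}$. This reads $d^{n-1}e\leq Ch^{n(1+\gamma)}=Cd^n$, with $C$ independent of $C_1$. It is false if $C_1>C$.
\end{proof}

\begin{proposition}\label{prop.rate}
For all $\lambda>0$ outside a set of Hausdorff dimension at most $1/(1+\gamma)$, either $T(\lambda)=\infty$ or
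\begin{equation}\label{rate}
\liminf_{t\to T}\ \inf_x\frac{z(x,t)}{T-t}\geq1.
\end{equation}
\end{proposition}
\begin{proof}
It suffices to consider the interior of an interval $I$ on which $T$ is finite. There $-dT$ is a finite positive measure. The set where its upper density of dimension $1/(1+\gamma)$ is positive has $\sigma$-finite Hausdorff measure of that dimension \cite[Theorem 6.9]{Mat}. At every other point,
$$
T(\lambda)-T(\lambda+h^{1+\gamma})=o(h)\qquad{\rm as}\ h\to0.
$$
Lemma \ref{lem.time} then gives $T(\lambda)-t\leq(1+o(1))z(x,t)$ as $z(x,t)\to0$, which implies \eqref{rate}.
\end{proof}

\subsection{The threshold for the critical weight}

\begin{proof}[Proof of the first assertion of Theorem \ref{th.3}]
Now $k=2/(1-m)<N$. Put $w=|x|^ku$ and $c_0=mk(N-2-mk)>0$. The function $|x|^{-k}W(t)$ solves \eqref{eq1} in distributions if $W'=W^p-c_0W^m$. Comparing with it by Lemma \ref{lem.L1}, we see that $u$ vanishes in finite time if and only if
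\begin{equation}\label{small}
\sup_xw(x,t)<c_0^{1/(p-m)}\qquad{\rm for\ some}\ t.
\end{equation}
Thus extinction is an open condition in $\mathcal X$, and on the ray it holds exactly on an interval $(0,\lambda_*)$.

Let $\psi$ be the first Dirichlet eigenfunction, with integral one, of a ball $B\Subset\Omega$ on which $u_0>0$. By Jensen's inequality, $F=\int_B u\psi$ satisfies $F'\geq cF^p-CF^m$. So blow-up occurs for large $\lambda$, and $\lambda_*<\infty$.

Suppose that $T(\lambda_2)=\infty$ for some $\lambda_2>\lambda_*$. Take $\lambda_1=\lambda_*$ and $\lambda_3\in(\lambda_1,\lambda_2)$. By Lemma \ref{lem.time}, $z$ is bounded below for $t\geq t_0$ and $\lambda\in[\lambda_1,\lambda_3]$. Hence $w\leq C$ and $a=m|x|^2w^{m-1}\geq c|x|^2$ there. Let $n=\max\{N,p/(1-m)\}$ and
$$
J(x,t)=|x|^{mk}\int_{\lambda_1}^{\lambda_3}aj_+\,d\lambda.
$$
Since $\int_{\lambda_1}^{\lambda_3} aH\,d\lambda\leq v^{\lambda_3}\leq C|x|^{-mk}$, H\"older's inequality gives $J^n\leq C|x|^{mk}\int_{\lambda_1}^{\lambda_3} a\Theta\,d\lambda$. By \eqref{key} and $0<mk<\kappa$,
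\begin{equation}\label{Jint}
\int_{t_0}^\infty\!\!\int J^n\frac{dx}{|x|^N}\,dt\leq C\int|x|^{mk-N}\Phi\,dx<\infty.
\end{equation}
On the other hand, $v^{\lambda_1}\leq v^\lambda$, and $v^\lambda$ is at most the Newtonian potential of $j_+$. Averaging in $\lambda$, we get
$$
w^{\lambda_1}(x,t)^m\leq C\int\frac{|x|^{mk}|y|^{N-2-mk}}{|x-y|^{N-2}}J(y,t)\frac{dy}{|y|^N}\leq C\left(\int J^n\frac{dy}{|y|^N}\right)^{1/n}.
$$
Indeed, the kernel belongs to $L^{n/(n-1)}(dy/|y|^N)$ because $n>N/2$ and $0<mk<N-2$, and by scaling its norm does not depend on $x$. As \eqref{small} fails for $u^{\lambda_1}$, the last integral is bounded below uniformly in $t$. This contradicts \eqref{Jint}.
\end{proof}

\section{Blow-up of ODE type. Proof of Theorem \ref{th.2}}\label{sec.ode}

We now show that \eqref{rate} implies blow-up of ODE type, and that the latter is stable. Write $s=T-t$. A direct calculation gives
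\begin{equation}\label{eqz}
z_t=-1+a\left[\Delta z-c_1\frac{|\nabla z|^2}{z}-2mk\frac{x\cdot\nabla z}{|x|^2}+c_2\frac{z}{|x|^2}\right],\qquad a=A(z)\varrho^2,
\end{equation}
where
$$
c_1=1+m\alpha,\quad c_2=\sigma(N-2-mk),\quad A(z)=m(z/\alpha)^\delta,\quad\varrho=|x|^{k(1-m)/2}.
$$

\subsection{A Liouville theorem}

Let $\mathcal A$ be the set of continuous non-negative weak solutions to $U_\tau=\Delta U^m+U^p$ in $\real^N\times(-\infty,0)$ such that $U^{p-1}\leq\alpha/|\tau|$.

\begin{lemma}\label{lem.liou}
Every $U\in\mathcal A$ is independent of the space variable.
\end{lemma}
\begin{proof}
In this proof $z=\alpha U^{1-p}\geq|\tau|$. Where it is finite, it solves \eqref{eqz} with $\sigma=0$. The class $\mathcal A$ is compact by (F1), and it is invariant under space translations and under $z\mapsto\lambda^{-1}z(\lambda^\beta y,\lambda\tau)$. For $\xi\in[0,1]$ let
$$
\varphi(\xi)=\max\{|\nabla z(0,-1)|:\ U\in\mathcal A,\ z(0,-1)=1+\xi\}.
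$$
By compactness, $\varphi$ is upper semicontinuous, and the competitors have uniformly bounded Hessians in a fixed ball. As $z(\cdot,-1)\geq1$, Taylor's formula gives $\varphi(\xi)\leq C\sqrt\xi$.

\emph{Step 1: a differential inequality.} Suppose that a smooth, positive, increasing function $\Gamma$ touches $\varphi$ from above at $\xi\in(0,1)$. For a maximizer $U$, the invariances show that
$$
|\nabla z|-|\tau|^{1-\beta}\Gamma(z/|\tau|-1)
$$
has a local maximum, equal to zero, at $(0,-1)$. Rotate so that $\nabla z=\Gamma e_1$ there, and put $h=\Delta z-z_{11}$. At this point,
$$
z_{11}=\Gamma\Gamma',\qquad z_{1\tau}=(\beta-1)\Gamma+\Gamma'(z_\tau+z),\qquad
\Delta z_1\leq\Gamma^2\Gamma''+\Gamma'\Delta z-\frac{h^2}{(N-1)\Gamma}.
$$
The equation gives $z_\tau+z=\xi+A(\Delta z-c_1\Gamma^2/z)$, with $A=A(z)$, and
$$
z_{1\tau}=A\left[\frac{\delta\Gamma}z\Big(\Delta z-c_1\frac{\Gamma^2}z\Big)+\Delta z_1-2c_1\frac{\Gamma z_{11}}z+c_1\frac{\Gamma^3}{z^2}\right].
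$$
The terms $A\Gamma'\Delta z$ cancel, and $\delta\Gamma h/z-h^2/((N-1)\Gamma)\leq C\Gamma^3$. We arrive at
\begin{equation}\label{touch}
(\beta-1)\Gamma+\xi\Gamma'\leq A\Gamma^2L\Gamma,\qquad L\Gamma:=\Gamma''+C_2\Gamma'+C_2\Gamma,
\end{equation}
where $C_2$ depends only on $N$, $m$ and $p$.

\emph{Step 2: $\varphi$ vanishes near zero.} Since $\beta>1/2$, we can fix $\vartheta\in(0,1/2)$ with $\beta-1+\vartheta>0$. Let $\psi=\xi-\xi^{3/2}$ and take $\xi_0\in(0,1)$ so small that on $(0,\xi_0]$
$$
L\xi^\vartheta\leq-c\xi^{\vartheta-2},\qquad L\psi\leq0,\qquad\xi\psi'\geq\vartheta\psi>0.
$$
Fix $B$ with $B\psi(\xi_0)>\varphi(\xi_0)$, and a smooth non-decreasing $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $\eta\in(0,1)$ put
$$
\Gamma_0=B\psi(\xi)\chi\big(\eta\log(\xi/\xi_0)\big),\qquad \ve=\sup_{(0,\xi_0]}\xi^{-\vartheta}(\varphi-\Gamma_0).
$$
Suppose that $\ve>0$. The supremum is then attained at an interior point, where \eqref{touch} holds for $\Gamma=\Gamma_0+\ve\xi^\vartheta$. We have
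$$
\xi\Gamma'\geq\vartheta\Gamma,\qquad L\Gamma\leq-c\ve\xi^{\vartheta-2}+CB\eta/\xi,
$$
so that $\beta-1+\vartheta\leq A\Gamma L\Gamma$. In particular $L\Gamma>0$, which forces $\ve\xi^\vartheta\leq CB\xi$ and thus $\Gamma\leq CB\xi$. It follows that $\beta-1+\vartheta\leq CB^2\eta$, which is false for small $\eta$. For such $\eta$ we get $\varphi\leq\Gamma_0$, so $\varphi=0$ on $[0,b]$ with $b=\xi_0e^{-1/\eta}$.

\emph{Step 3: conclusion.} For each $\tau$, $z(\cdot,\tau)$ is locally constant on the open set $\{z<(1+b)|\tau|\}$, which is therefore also closed. So either $z(\cdot,\tau)$ is a finite constant or $z(\cdot,\tau)\geq(1+b)|\tau|$ everywhere.

We may compare $U$ with any positive solution $\bar U(\tau)$ of $\bar U'=\bar U^p$. Indeed, $|U^m-\bar U^m|\leq\bar U^{m-1}|U-\bar U|$, so Kato's inequality with the weight $e^{-\langle y\rangle}$ applies. If the second alternative holds along a sequence $\tau_i\to-\infty$, then $z\geq b|\tau_i|$ at later times, and $U\equiv0$. Otherwise $U$ is constant in space for all very negative times, and hence for all times.
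\end{proof}

\subsection{Uniform flatness}

In this subsection we assume $T<\infty$ and \eqref{rate}. Let $r(x)=|x|/\varrho(x)$ if $\sigma>0$, and $r\equiv\infty$ if $\sigma=0$. Suppose that $r(x_i)\geq r_0>0$ and $s_i\to0$, and set
\begin{equation}\label{resc}
U_i(y,\tau)=s_i^\alpha|x_i|^ku\big(x_i+\varrho(x_i)s_i^\beta y,\,T+s_i\tau\big).
\end{equation}
These functions solve $U_\tau=\Delta U^m+V_iU^p$, where $V_i\to1$ locally in $C^\infty$. By \eqref{rate} and (F1), a subsequence converges locally uniformly to an element of $\mathcal A$. The limit does not depend on $y$, by Lemma \ref{lem.liou}. Part (ii) of the next lemma is an analogue of the nondegeneracy theorem of \cite{GK89}.

\begin{lemma}[Regular points]\label{lem.barrier}
There are $r_0>0$ and $t_*<T$ such that:

(i) $z$ is bounded below by a positive constant on $\{r\leq r_0\}\times[0,T)$;

(ii) if $r(x_1)\geq r_0$, $t_1=T-s_1\in[t_*,T)$ and $z(x_1,t_1)\geq4s_1$, then $z\geq s_1$ on $B(x_1,\varrho(x_1)s_1^\beta)\times[t_1,T)$.
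\end{lemma}
\begin{proof}
We work on $[t_1,T)$, with $s_1=T-t_1$ so small that $z\geq s/2$. Put $\hat s=s/s_1$. Both parts use a barrier
$$
\underline z=s+s_1\big(\theta(\hat s)-hq(x)\big),
$$
where $h\in(0,1/2]$ and $q\geq0$ satisfies
\begin{equation}\label{qprop}
\varrho^2\big(|\Delta q|+k|\nabla q|/|x|\big)\leq Cs_1^{-2\beta},\qquad\varrho^2|\nabla q|^2\leq Cqs_1^{-2\beta}.
\end{equation}
Suppose that $\underline z$ touches $z$ from below for the first time at a point where $hq\leq3$ and $z\leq3s_1$. With $\hat z=z/s_1\in[\hat s/2,3]$, the terms of \eqref{eqz} containing space derivatives add up to at least $-Ch(\hat z^\delta+\hat z^{\delta-1})$. Since $z_t\leq\underline z_t$ at that point, we get
\begin{equation}\label{contact}
\theta'(\hat s)\leq C_3h\hat s^{\nu-1}-c_2A(z)z/r^2,
\end{equation}
with $C_3$ independent of $h$, $\theta$ and $s_1$.

(i) If $r$ is constant, we take $r_0$ so small that the set is empty. Otherwise $c_2>0$, and $q=r^2s_1^{-2\beta}$ satisfies \eqref{qprop}. Fix $\theta_0\in C^1((0,1])$ with $0\leq\theta_0\leq1$, $\theta_0(1)=0$ and $\theta_0=1/2+2C_3\hat s^\nu/\nu$ near zero. Let $\theta=h(\theta_0-1/4)$. Given $h$, \eqref{rate} allows us to choose $t_1$ so that $z>s-hs_1/4$ on $[t_1,T)$.

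Then $z>\underline z$ at $t=t_1$, and $q<1$ at any contact point. There \eqref{contact} gives $h\theta_0'\leq C_3h\hat s^{\nu-1}-c\hat s^{1+\delta}$. This is false near $\hat s=0$ by the choice of $\theta_0$, and false elsewhere if $h$ is small. Hence $z>\underline z$. For $t$ near $T$ we obtain $z\geq hs_1/8$ on $\{q\leq1/8\}$, which proves (i).

(ii) Take
$$
q=\frac{|x-x_1|^2}{\varrho(x_1)^2s_1^{2\beta}},\qquad\theta=2-\frac{2C_3h}{\nu}(1-\hat s^\nu),
$$
with $h$ so small that $\theta\geq3/2$. If $t_*$ is close to $T$, then \eqref{qprop} holds in the ball $\{hq\leq3\}$. Since the limits of \eqref{resc} do not depend on $y$, we also have $z(\cdot,t_1)>3s_1\geq\underline z(\cdot,t_1)$ in this ball. On its boundary $\underline z\leq0$, and \eqref{contact} excludes interior contact. Thus $z>\underline z\geq s_1$ for $q\leq1$.
\end{proof}

\begin{lemma}[Flatness]\label{lem.flat}
The function $z$ is bounded below by a positive constant outside a compact subset of $\Omega$. For $t$ near $T$ it is bounded above on compact subsets of $\Omega$. Moreover,
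\begin{equation}\label{flat}
z^\delta\left(|D^2z|+\frac{|\nabla z|^2}z\right)\to0\qquad{\it uniformly\ as}\ z\to0.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem.barrier} with $t_1=t_*$.

Let $z(x_i,t_i)\to0$. Then $t_i\to T$ and, by Lemma \ref{lem.barrier}, $r(x_i)\geq r_0$ and $z(x_i,t_*)<4(T-t_*)$ for large $i$. Let $T-s_i$ be the last time in $[t_*,t_i]$ at which $z(x_i,t)\leq4(T-t)$.

If $T-s_i=t_i$, a subsequence of \eqref{resc} converges near $(0,-1)$ to a positive function of $\tau$. The convergence is smooth, and \eqref{flat} follows along this subsequence. If $T-s_i<t_i$, then $z(x_i,T-s_i)=4s_i$. Lemma \ref{lem.barrier}(ii) gives $s_i\leq z(x_i,t_i)\to0$ and bounds $U_i$ on $B_1\times[-2,0)$. By (F1), the convergence to a positive function of $\tau$ is smooth on $B_{1/2}\times[-1,0)$, uniformly up to $\tau=0$. This gives \eqref{flat} again.

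By \eqref{eqz} and \eqref{flat}, $z_t\leq-1/2$ where $z$ is small. Hence, for all $t$ near $T$, $u(\cdot,t)$ lies above one fixed non-trivial function. Comparison with $u_t=\Delta u^m$ and (F2) give the upper bound for $z$.
\end{proof}

\subsection{Regularity up to the blow-up time and stability}

We repeatedly use the following form of the maximum principle. Suppose that a vector-valued function $F$ satisfies, in a bounded cylinder,
\begin{equation}\label{MP}
|F_t-\sfa\Delta F|\leq\sqrt{\sfa h(t)}\,|\nabla F|+h(t)|F|+S(t),\qquad\sfa>0.
\end{equation}
Then $(\partial_t-\sfa\Delta)|F|^2\leq4h|F|^2+2S|F|$. Hence $|F|\leq y(t)$, where $y'=2hy+S$ and $y$ starts from the supremum of $|F|$ on the parabolic boundary.

Let $D'\Subset D\Subset\Omega$ be smooth open sets. We say that $z$ is \emph{controlled} on $[t_1,t_2)$ if, on this interval and for a fixed time before it, $z$ is bounded above near $\overline D$ and bounded below by a positive constant outside $D'$. By (F1), all derivatives of $z$ are then bounded near $\partial D$. The constants below depend on the solution only through these bounds. Put
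$$
M=1+|D^2z|+\frac{|\nabla z|^2}z,\qquad K(t)=\sup_DM(\cdot,t).
$$
Since $z>0$, Taylor's formula gives $K\leq C(1+\sup_D|D^2z|)$.

By \eqref{eqz}, $(\partial_t-a\Delta)D^iz$ is a finite sum of terms
\begin{equation}\label{terms}
c(x)\,z^{\delta+1-n}D^{i_1}z\cdots D^{i_n}z,\qquad n\geq0,\quad1\leq i_l\leq i+1,\quad\sum i_l\leq i+2,
\end{equation}
with smooth $c$. For $i\geq2$, the terms containing $D^{i+1}z$ are bounded by $\sqrt{ah}\,|D^{i+1}z|$, where $h=C\sup_Dz^{\delta-1}M$. For $i=2$ the other terms are bounded by $Cz^{\delta-1}M^2\leq hK$. Thus \eqref{MP} gives
\begin{equation}\label{Kest}
K(t)\leq CK(t_1)\exp\left(C\int_{t_1}^t\sup_Dz^{\delta-1}M\,d\tau\right).
\end{equation}

\begin{lemma}[Higher derivatives]\label{lem.higher}
Suppose that $T<\infty$, that $z$ is controlled on $[t_1,T)$ and that $K$ is bounded. Then, in $D$ and for small $s$,
\begin{equation}\label{higher}
\begin{gathered}
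|z_t+1|\leq Cz^\delta,\qquad z\geq s/2,\\
|D^iz|\leq C_is^{1-i/2+\nu}\quad(i\geq3),\qquad|\partial_tD^iz|\leq Cs^{\nu-i/2}\quad(i=1,2),
\end{gathered}
\end{equation}
and blow-up is of ODE type.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eqz}. It gives $z_t\leq-1/2$ where $z$ is small, and then the second follows because $z>0$ before $T$.

Let $i\geq3$ and assume that $|D^lz|\leq Cs^{1-l/2}$ for $2\leq l<i$. The terms \eqref{terms} containing $D^{i+1}z$ or $D^iz$ fit \eqref{MP} with $h=Cs^{\nu-1}$, which is integrable. In each remaining term we use $|\nabla z|\leq C\sqrt z$. This leaves the power $z^{\delta-b}$, where $b=n-1-n_1/2$ and $n_1$ is the number of first derivatives.

If $b\geq1/2$, then $z^{\delta-b}\leq Cs^{\nu-b}$ and the term is at most $Cs^{\nu+1-\sum i_l/2}\leq Cs^{\nu-i/2}$. If $b\leq0$, then $n\leq1$ or $n=n_1=2$, and the same final bound is immediate. So \eqref{MP} holds with $S=Cs^{\nu-i/2}$, which proves the bound for $D^iz$ by induction.

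Inserting these bounds into the differentiated equation gives the last estimate. Hence $z(\cdot,t)$ converges in $C^2(\overline D)$. Outside $D'$, $u$ is locally bounded above, and it is locally bounded below as in Lemma \ref{lem.flat}. There the convergence follows from (F1).
\end{proof}

Conversely, a solution with blow-up of ODE type satisfies the hypotheses of this lemma whenever $\Sigma\subset D'$. The first bound in \eqref{higher} then gives \eqref{odetype}.

\begin{proposition}\label{prop.ode}
If $T<\infty$ and \eqref{rate} holds, then blow-up is of ODE type.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.flat}, $z$ is controlled on some $[t_1,T)$ for suitable $D'$ and $D$. Since $z$ decreases in time where it is small, Lemma \ref{lem.barrier} and (F1) show that $M$ is bounded on $\{x\in D,\ z\geq c\}$ for every $c>0$. Together with \eqref{flat} and $z\geq s/2$, this gives $\sup_Dz^{\delta-1}M=o(1/s)$.

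By \eqref{Kest}, $K\leq Cs^{-\nu/2}$. Then $z^{\delta-1}M\leq Cs^{\nu/2-1}$, and a second use of \eqref{Kest} shows that $K$ is bounded. Lemma \ref{lem.higher} applies.
\end{proof}

\begin{proposition}[Stability]\label{prop.stab}
Let $u$ have blow-up of ODE type, and let $\Sigma\subset D'\Subset D\Subset\Omega$. Then all solutions with data close to $u_0$ have blow-up of ODE type. They are controlled, have bounded $K$ and satisfy \eqref{higher}, with uniform constants. Moreover, $T$ and $Z\in C^2(\overline D)$ depend continuously on the data.
\end{proposition}
\begin{proof}
Let $u_i$ be solutions whose data converge to $u_0$, and fix $t_1$ close to $T$. By continuous dependence there are times $t_i\to T$, $t_i<\min\{T,T_i\}$, such that on $[t_1,t_i]$ we have $z_i\geq c>0$ outside $D'$ and $z_i-z\to0$ uniformly in $C^2$ near $\overline D$. In particular, $K_i\leq C$ on $[t_1,t_i]$ and $\min_D z_i(\cdot,t_i)\to0$.

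For a large constant $K_*$, let $[t_i,t_i')$ be the maximal interval on which $u_i$ exists and $K_i<K_*$. On it, $|\partial_tz_i+1|\leq CK_*z_i^\delta$ at the points of $D$ where $z_i\leq1$. It follows that $t_i'-t_i\to0$, and that $z_i\geq(t_i'-t)/2$ in $D$ for large $i$.

Comparison with one fixed solution to $u_t=\Delta u^m$ bounds $z_i$ from above near $\overline D$. Hence $|\partial_tz_i|\leq CK_*$ in $D$, and $z_i\geq c/2$ on $\partial D'$ for large $i$. The function $c/2-(t-t_i)$ is a subsolution to \eqref{eqz}, so $z_i\geq c/3$ outside $D'$. Thus, for large $i$, $z_i$ is controlled with constants independent of $K_*$, and \eqref{Kest} gives
$$
K_i\leq C_4\exp\big(CK_*(t_i'-t_i)^\nu\big)\leq2C_4\qquad{\rm on}\ [t_i,t_i').
$$
With $K_*=3C_4$ we conclude that $t_i'=T_i\to T$. Lemma \ref{lem.higher} now applies with uniform constants. The bound for $\partial_tD^2z_i$ and the convergence at earlier times give $Z_i\to Z$ in $C^2(\overline D)$.
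\end{proof}

Theorem \ref{th.2} follows from Propositions \ref{prop.rate}, \ref{prop.ode} and \ref{prop.stab}.

\section{One non-degenerate blow-up point. Proof of Theorem \ref{th.1}}\label{sec.generic}

It remains to perturb the datum so that $Z$ has a single, non-degenerate zero. The idea is to tilt $Z$ by an almost linear function.

Let $u$ have a regular datum and blow-up of ODE type. Choose smooth open sets $\Sigma\subset D'\Subset D\Subset D''\Subset\Omega$ and $s_0>0$ such that $z_t\leq-1/2$ in $\overline{D''}$ for $s\leq s_0$, and such that the bounds of Proposition \ref{prop.stab} hold there for all nearby solutions.

\subsection{Linear estimates}

We regard each nearby solution as a function of $(x,s)$, where $s$ is the time left until \emph{its own} blow-up, and we write $\partial_t=-\partial_s$. For two such solutions, let $Y$ and $\zeta$ be the differences of their functions $u$ and $z$. Averaging the linearization of \eqref{eqz} along the segment that joins the two functions $z$, we find
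\begin{equation}\label{eqzeta}
\zeta_t=\sfa\Delta\zeta+\sfb\cdot\nabla\zeta+\sfc\,\zeta.
\end{equation}
The bounds $s/2\leq z\leq C$, $|\nabla z|^2\leq Cz$ and $|D^iz|\leq C_is^{1-i/2}$, $i\geq2$, persist along the segment. The count of powers in Lemma \ref{lem.higher} therefore gives, in $D''$ and for $i\geq0$,
\begin{equation}\label{coef}
\begin{gathered}
\sfa\leq C,\qquad|\nabla\sfa|^2+|\sfb|^2\leq C\sfa s^{\nu-1},\\
|D^{i+1}\sfa|+|D^i\sfb|+s^{1/2}|D^i\sfc|\leq C_is^{\nu-(i+1)/2}.
\end{gathered}
\end{equation}
We also allow the limiting case in which $Y$ solves \eqref{lin} and $\zeta=-Y/f$.

Let $\omega$ solve \eqref{eqzeta} in $D''\times\{0<s\leq s_0\}$, with the values of $-z_t$ for the reference solution on the parabolic boundary. In the limiting case $\omega=-z_t$. We set $g=\zeta/\omega$.

\begin{lemma}\label{lem.g}
Let $0<s_1\leq s_0$. Then $g(\cdot,s)$ has a limit $g(\cdot,0)$ in $C^1(\overline D)$ and, for $0<s\leq s_1/2$,
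\begin{equation}\label{gest}
\|g(\cdot,0)\|_{C^1(\overline D)}+s^{-\nu}\|g(\cdot,s)-g(\cdot,0)\|_{C^1(\overline D)}\leq C(s_1)\|Y(\cdot,s_1)\|_\Phi.
\end{equation}
Moreover, for $s_1\leq s_0/2$ and $1\leq l\leq N$, there is a solution $Y$ to \eqref{lin} on $\{0<s\leq s_1\}$ for which $\|g(\cdot,0)-x_l\|_{C^1(\overline D)}\leq Cs_1^\nu$, with $C$ independent of $s_1$.
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(D'')$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline D$, and let
$$
E=\int\chi|\zeta|+\int(1-\chi)\Phi|Y|.
$$
In $D''\setminus D$ the differences of $u$, $v$ and $z$ are comparable, and outside $D$ the function $Vu^{p-1}$ is bounded. Kato's inequality, \eqref{coef} and the proof of Lemma \ref{lem.L1} give $E_t\leq Cs^{\nu-1}E$. Hence $E(s)\leq CE(s_1)$ for $s\leq s_1$, with $C$ independent of $s_1$.

Since $|\sfc|\leq Cs^{\nu-1}$, we have $C^{-1}\leq\omega\leq C$. Differentiating \eqref{eqzeta} and using \eqref{MP} inductively, we get
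\begin{equation}\label{omega}
|D^i\omega|\leq C_is^{\nu-i/2}\qquad{\rm in}\ D,\ {\rm for}\ s\leq s_0/2,\ i\geq1.
\end{equation}
The function $g$ solves $g_t=\sfa\Delta g+(\sfb+2\sfa\nabla\log\omega)\cdot\nabla g$. This equation has no term of order zero, and its drift obeys the same bounds as $\sfb$.

Let $s_2\leq s_0/2$, and let $B$ bound the space derivatives of $g$ up to order three on the parabolic boundary of $D\times\{0<s\leq s_2\}$. Then \eqref{MP} gives, in turn,
$$
|\nabla g|\leq CB,\qquad|D^2g|\leq CBs^{\nu-1/2},\qquad|D^3g|\leq CBs^{\nu-1}.
$$
By the equation,
\begin{equation}\label{gt}
\|g_t\|_{C^1(\overline D)}\leq CBs^{\nu-1},
\end{equation}
with $C$ independent of $s_2$. For $s_2=s_1/2$, interior estimates give $B\leq C(s_1)\sup E$, and \eqref{gest} follows.

For the last claim, prescribe $Y=-\chi x_lu_t$ at $s=s_1$. Then $g(\cdot,s_1)=\chi x_l$ and $E\leq C$. Near $\partial D$, the equation is uniformly parabolic, and its coefficients and initial values are smooth uniformly in $s_1$. So \eqref{gt} holds with $s_2=s_1$ and $B\leq C$, and we integrate it.
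\end{proof}

The next lemma is the dual form of backward uniqueness. We use the classical Dirichlet quotient argument, going back to \cite{LM60}. Only the one-sided bound of Lemma \ref{lem.AB} is needed.

\begin{lemma}[Dense range]\label{lem.dense}
Let $0<t_1<T$. The values at $t=t_1$ of the solutions to \eqref{lin} with data in $C_c^\infty(\real^N)$ at $t=0$ are dense in $L^1_\Phi$.
\end{lemma}
\begin{proof}
Suppose that $\psi_1\neq0$, with $|\psi_1|\leq\Phi$, annihilates these values. Put $\tau=t_1-t$, $\rho=1/a$ and $P=pVu^{p-1}$. Let $\psi_R$ solve
$$
\psi_\tau=a\Delta\psi+P\psi\quad{\rm in}\ B_R,\qquad\psi=0\quad{\rm on}\ \partial B_R,\qquad\psi|_{\tau=0}=\psi_1.
$$
As $\Phi$ is superharmonic, $|\psi_R|\leq C\Phi$. A subsequence converges locally to a solution $\psi$ with datum $\psi_1$, so $\psi\not\equiv0$. Duality with the Dirichlet approximations of \eqref{lin} shows that $\psi=0$ at $\tau=t_1$.

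We have $\rho\leq C\jx^{-2}$ and, by Lemma \ref{lem.AB}, $\rho_\tau\geq-C\rho$. Hence $\int_0^{t_1}|\rho_\tau|\,d\tau\leq C\jx^{-2}$. Let $I_R=\int\rho\psi_R^2$ and $E_R=\int|\nabla\psi_R|^2$. Then
\begin{equation}\label{IR}
I_R'=-2E_R+\int(\rho_\tau+2\rho P)\psi_R^2.
\end{equation}
Since $\jx^{-2}\Phi^2$ is integrable, $\int_0^{t_1}E_R\,d\tau\leq C$, and $I_R\to\int\rho\psi^2$ for every $\tau$. As $\psi\not\equiv0$, there are times $\tau_R$ at which $I_R\geq c>0$ and $\Lambda:=E_R/I_R\leq C$.

Let $F=-a\Delta\psi_R-\Lambda\psi_R$, so that $\int\rho F\psi_R=0$. Differentiating $\Lambda$, we find
$$
I_R\Lambda'=-2\int\rho F^2+2\int\rho PF\psi_R-\Lambda\int\rho_\tau\psi_R^2\leq C(1+\Lambda)I_R.
$$
Thus $\Lambda\leq C$ on $[\tau_R,t_1]$, and \eqref{IR} gives $I_R'\geq-CI_R$ there. Hence $I_R(t_1)$ is bounded below, which contradicts $\psi=0$ at $\tau=t_1$.
\end{proof}

\subsection{Tilting the final profile}

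Fix $\ve>0$. By Lemmas \ref{lem.g} and \ref{lem.dense}, there are $\xi_1,\dots,\xi_N\in C_c^\infty(\real^N)$ such that the solutions to \eqref{lin} with these data produce functions $\mathbf g=(g_1,\dots,g_N)$ with
\begin{equation}\label{tilt}
\|\mathbf g(\cdot,0)-x\|_{C^1(\overline D)}<\ve.
\end{equation}
For small $\mu\in\real^N$, consider the regular data $u_0+\sum\mu_l\xi_l$, with associated $z^\mu$, $T^\mu$, $Z^\mu$ and $\Sigma^\mu\subset D'$. For $\mu\neq\mu'$ let $\zeta=z^{\mu'}-z^\mu$, $g=\zeta/\omega$ and $d=|\mu'-\mu|+|T^{\mu'}-T^\mu|$.

Before blow-up the solutions are Lipschitz in time with values in $L^1_\Phi$, because $u_t\leq Cu$ and $\frac d{dt}\int u\Phi$ is bounded. Together with \eqref{contr}, this gives $\|Y(\cdot,s_0)\|_\Phi\leq Cd$. By the convergence of difference quotients,
\begin{equation}\label{expan}
g=(\mu'-\mu)\cdot\mathbf g-(T^{\mu'}-T^\mu)+o(d)\qquad{\rm in}\ C^1(\overline D),\ {\rm as}\ \mu,\mu'\to0,
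\end{equation}
locally uniformly in $s>0$. By \eqref{gest}, the expansion is uniform down to $s=0$.

If $x\in\Sigma^\mu$ and $x'\in\Sigma^{\mu'}$, then $\zeta(x',0)\leq0\leq\zeta(x,0)$, and the same holds for $g$. Therefore
\begin{equation}\label{order}
(\mu'-\mu)\cdot\mathbf g(x',0)-o(d)\leq T^{\mu'}-T^\mu\leq(\mu'-\mu)\cdot\mathbf g(x,0)+o(d).
\end{equation}
In particular, $d\leq C|\mu'-\mu|$.

\begin{lemma}[Non-degeneracy]\label{lem.sard}
If $\ve$ is small, then for almost every small $\mu$ the matrix $D^2Z^\mu$ is positive definite at every point of $\Sigma^\mu$.
\end{lemma}
\begin{proof}
Let $x\in\Sigma^\mu$ and $x'\in\Sigma^{\mu'}$, with $\mu$, $\mu'$ and $e=|x'-x|+|\mu'-\mu|$ small. We evaluate the identity
$$
\omega\nabla g=\nabla\zeta-\zeta\nabla\omega/\omega
$$
at the point $x'$ and at $s=e^2$. By \eqref{tilt} and \eqref{expan}, $|\nabla g|\geq|\mu'-\mu|/2$. Each of $Z^\mu$, $Z^{\mu'}$ has zero gradient on its own zero set, so \eqref{higher} gives
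$$
|\zeta|\leq Ce^2,\qquad|\nabla\zeta|\leq|\nabla Z^\mu(x')|+Ce^{1+2\nu}.
$$
Using \eqref{omega}, we obtain $|\mu'-\mu|\leq C|\nabla Z^\mu(x')|+Ce^{1+2\nu}$. By Proposition \ref{prop.stab}, $D^2Z^\mu(x)$ is continuous in $(x,\mu)$. Hence, uniformly for $\mu,\mu'$ in a small closed ball,
\begin{equation}\label{lip}
|\mu'-\mu|\leq C|D^2Z^\mu(x)(x'-x)|+o(|x'-x|)\qquad{\rm as}\ |x'-x|\to0.
\end{equation}

We finish as in Sard's theorem. Fix $\eta\in(0,1)$ and cover $\overline{D'}$ by $O(h^{-N})$ cubes of side $h$. Suppose that a cube contains a point $x\in\Sigma^\mu$ at which $D^2Z^\mu(x)$ has a unit null vector $\mathbf e$. By \eqref{lip}, all parameters with a blow-up point in this cube lie within $Ch$ of $\mu$. The Hessians at these points are therefore $D^2Z^\mu(x)+o(1)$ as $h\to0$.

Cover the cube by $O(\eta^{1-N})$ tubes of width $\eta h$ parallel to $\mathbf e$. For small $h$, \eqref{lip} shows that the parameters with a blow-up point in the cube and in a given tube form a set of diameter at most $C\eta h$. The parameters with a degenerate blow-up point thus have outer measure at most
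$$
Ch^{-N}\eta^{1-N}(\eta h)^N=C\eta.
$$
As $\eta$ is arbitrary, they form a null set. Finally, a non-degenerate Hessian at a minimum is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
Let $\mathcal G$ be the set of data with blow-up of ODE type such that $Z$ has exactly one zero $x_0$ and $D^2Z(x_0)>0$. It is open by Proposition \ref{prop.stab}. For such data, \eqref{odetype} gives \eqref{pattern} with $Q(y)=\frac12D^2Z(x_0)y\cdot y$.

Outside any neighborhood of $x_0$, the function $Vu^{p-1}$ is bounded. This bounds $u$ there, except possibly near the origin when $\sigma>0$. In a small ball around the origin we have $u_t\leq\Delta u^m+Cu$, so $u$ is bounded by the maximum principle.

To prove density, let $u_0$ lead to blow-up. So does $\lambda u_0$ for $\lambda>1$. By Theorem \ref{th.2}, $u_0$ is a limit of data with blow-up of ODE type, and these may be taken regular. By Lemma \ref{lem.sard}, we may therefore assume that $u_0$ is regular, that blow-up is of ODE type and that all zeros of $Z$ are non-degenerate. Then $\Sigma$ is finite.

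Choose a unit vector $\mathbf e$ such that $\mathbf e\cdot x$ has a unique minimum point $x_0$ on $\Sigma$. If $\ve$ in \eqref{tilt} is small, the same is true of $\mathbf e\cdot\mathbf g(\cdot,0)$. Apply \eqref{order} with $\mu=0$, $x=x_0$ and $\mu'=h\mathbf e$, where $h\downarrow0$. Every $x'\in\Sigma^{h\mathbf e}$ satisfies
$$
\mathbf e\cdot\mathbf g(x',0)\leq\mathbf e\cdot\mathbf g(x_0,0)+o(1).
$$
The points $x'$ can accumulate only on $\Sigma$, so they tend to $x_0$. For small $h$, $Z^{h\mathbf e}$ is uniformly convex in a fixed ball around $x_0$. It has therefore exactly one zero, and the perturbed datum belongs to $\mathcal G$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th.3}]
The data leading to extinction form an open set, by \eqref{small}. By the first assertion of the theorem, every datum is a limit of data leading to extinction or to blow-up. By Theorem \ref{th.1}, the union of the extinction set and $\mathcal G$ is open and dense in $\mathcal X$.
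\end{proof}

\noindent\textbf{Open problems.} We have not described the exceptional data. For $\sigma=0$ and $p<m(N+2)/(N-2)$, it is natural to ask whether \emph{every} blow-up is of ODE type. By Proposition \ref{prop.ode}, it would suffice to prove \eqref{rate}. We have also not determined the behavior of the solution at $\lambda=\lambda_*$ in Theorem \ref{th.3}.

\end{document}
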